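\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{{\mathbb{Q}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal{O}}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Normal generation of adjoint line bundles]{Normal generation of adjoint line bundles on fibered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mukai conjectured that $K_S+4A$ is normally generated for every ample line bundle $A$ on a smooth projective surface $S$. We prove this when $A$ has degree one on the fibers of a nodal fibration of genus at least two and $A^2$ exceeds an explicit bound depending only on the fibration. No freeness of $A$ and no bound on $K_S.A$ are needed. For products of curves, the setting of the recent counterexample for $K_S+5A$, the condition on $A^2$ is automatic.
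\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of the Main Theorem}
Let $A$ be an ample line bundle on a smooth complex projective surface $S$. By Reider's theorem \cite{R}, $K_S+mA$ is very ample for $m\geq4$. A very ample line bundle $M$ is {\it normally generated} if $S^kH^0(M)\to H^0(kM)$ is surjective for all $k\geq1$. The first case of Mukai's conjecture on syzygies (see \cite{EL}) reads as follows.
\begin{conjecture}[Mukai]\label{mukai}
The line bundle $K_S+4A$ is normally generated.
\end{conjecture}
Ein and Lazarsfeld \cite{EL} treated the case where $A$ is very ample, and Bangere and Lacini \cite{BL} the case where it is base point free. There are also results for special classes of surfaces, notably by Butler \cite{B} and by Gallego and Purnaprajna \cite{GP}. For a merely ample $A$, regularity arguments give normal generation of $K_S+mA$ once $mA$ dominates a multiple of $K_S$. They give nothing when $K_S.A$ is large compared with $A^2$.\par
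Caucci and Park recently showed that this range holds surprises.
\begin{theorem}[\cite{CP}, Theorem 1.1 and Proposition 2.9]\label{cp}
There are a curve $C$ of genus two, an elliptic curve $E$ and an ample line bundle $A$ on $S=C\times E$, of degree one on the fibers of $S\to E$, such that $K_S+5A$ is not normally generated, while $K_S+4A$ is.
\end{theorem}
The first assertion disproves the stronger forms of Mukai's conjecture. The second is proved there by a computation on the particular abelian threefold $J(C)\times E$. We show that it is an instance of a phenomenon which occurs in every genus, over every base curve, and also when the fibers vary in moduli. The reason is that the quadrics containing a curve of genus $g$ and degree $2g+2$ are spanned by one quadric for each square root of the hyperplane bundle. In a family, the degrees of these quadrics are bounded below by the Riemann--Roch theorem, and the term $K_S.A$ cancels from the bound.\par
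Throughout, $\pi:S\to B$ is a morphism onto a smooth curve of genus $b$, with connected fibers $F$ of genus $g\geq2$. We call $\pi$ {\it nodal} if its fibers are reduced with at most ordinary double points. We write $\omega=K_S-\pi^*K_B$ and
\[\lambda=\deg\pi_*\omega=\chi(\cO_S)-(g-1)(b-1).\]
\begin{theorem}[Main Theorem]\label{main}
Let $\pi:S\to B$ be nodal, and let $A$ be an ample line bundle with
\[A.F=1,\qquad A^2\geq2,\qquad 4A^2>\lambda-2b+2.\]
Then $K_S+4A$ is normally generated.
\end{theorem}
This is a partial result. It does not decide Conjecture \ref{mukai} for other polarized surfaces, nor whether $K_S+mA$ is normally generated for all $m$ beyond some universal constant. The proof is given in Section \ref{secproof}.

\section{Quadrics of Rank Three}
In this section, $C$ is a smooth projective curve of genus $g\geq2$ over an algebraically closed field of characteristic zero, and $M$ is a line bundle of degree $2g+2$ on $C$. We set
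\[I_2(M)=\ker\big(S^2H^0(M)\to H^0(2M)\big).\]
There are $2^{2g}$ line bundles $L$ with $2L=M$, and each has $\chi(L)=2$. If $h^0(L)=2$, a basis $s_0,s_1$ of $H^0(L)$ determines the quadric
\[q_L=(s_0^2)\cdot(s_1^2)-(s_0s_1)\cdot(s_0s_1)\in I_2(M).\]
A change of basis multiplies $q_L$ by the square of its determinant. Quadrics of this kind are classical; see \cite{HLMP} for their role in generating ideals. We shall deduce that they span $I_2(M)$ from the following theorem of Pareschi and Popa.
\begin{theorem}[\cite{PP}, \cite{PP2}]\label{pp}
Let $(J,\Theta)$ be the Jacobian of $C$, and let $W_d\subset J$ be an Abel--Jacobi image of the $d$-th symmetric product, where $1\leq d\leq g-1$. Then $H^i(J,\mathcal I_{W_d}(2\Theta)\otimes\alpha)=0$ for all $i>0$ and all $\alpha\in\Pic^0(J)$.
\end{theorem}
\begin{lemma}\label{span}
The quadrics $q_L$, for $2L=M$ and $h^0(L)=2$, span $I_2(M)$.
\end{lemma}
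\begin{proof}
Let $C_2$ be the symmetric square of $C$. Let $M_2$ be the line bundle on $C_2$ whose sections are the symmetric sections of $M\boxtimes M$, and let $\Delta\subset C_2$ be the diagonal. Then $I_2(M)=H^0(C_2,M_2-\Delta)$.\par
For a square root $L$ of $M$, consider
\[a_L:C_2\to\Pic^{g-1}(C),\qquad D\mapsto L-D.\]
Let $\theta$ be an equation of the theta divisor $\Theta\subset\Pic^{g-1}(C)$, and let $L^{[2]}$ be the rank two bundle on $C_2$ with fibers $H^0(L|_D)$. The determinantal description of $\Theta$ gives $a_L^*\cO(\Theta)\cong\det L^{[2]}$. Consequently $a_L^*\cO(2\Theta)\cong M_2-\Delta$. If $h^0(L)=2$, then $a_L^*\theta$ is the determinant $s_0\wedge s_1$ of the evaluation map $H^0(L)\otimes\cO\to L^{[2]}$, and so $a_L^*\theta^2$ is a nonzero multiple of $q_L$. If $h^0(L)\geq3$, then $a_L^*\theta=0$.\par
Now fix $L$. The other square roots are the $L+\tau$ with $\tau$ of order two, and $a_{L+\tau}$ is the composition of $a_L$ with translation by $\tau$. The translates of $\theta^2$ by the $2$-torsion points span $H^0(2\Theta)$, because the theta group acts irreducibly on this space \cite{M}. It therefore suffices to show that
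\[a_L^*:H^0(\Pic^{g-1}(C),2\Theta)\to H^0(C_2,M_2-\Delta)\]
is surjective. The image $W$ of $a_L$ is a translate of $-W_2$. It is normal by Kempf's theorem \cite{K}, and $a_L$ is birational onto it. Hence the target equals $H^0(W,\cO_W(2\Theta))$. For $g=2$ we have $W=\Pic^1(C)$, and for $g\geq3$ surjectivity follows from Theorem \ref{pp}.
\end{proof}

\section{Proof of the Main Theorem}\label{secproof}
We push the multiplication map down to $B$ and estimate the slopes of the resulting bundles, as Butler \cite{B} did for ruled varieties. For a vector bundle $\mathcal E$ on $B$, let $\mu_{\min}(\mathcal E)$ be the least slope of a nonzero quotient bundle. By Serre duality, $H^1(\mathcal E)=0$ if $\mu_{\min}(\mathcal E)>2b-2$. We need two further known results.
\begin{proposition}[\cite{B}, Theorem 2.1]\label{butler}
If $\mu_{\min}(\mathcal E)>2b$, then the map $H^0(\mathcal E)\otimes H^0(\mathcal E)\to H^0(\mathcal E\otimes\mathcal E)$ is surjective.
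\end{proposition}
\begin{proposition}[\cite{G}]\label{green}
Let $M$ be very ample on $S$, with $H^1(M)=H^1(2M)=0$ and $h^0(M)\geq h^0(K_S)+3$. Then $H^0(M)\otimes H^0(2M)\to H^0(3M)$ is surjective.
\end{proposition}
Indeed, by Green's duality theorem (2.c.6), the cokernel is dual to the Koszul group $K_{p,0}(S,K_S;M)$ with $p=h^0(M)-3$. This group is zero by his vanishing theorem (3.a.1). The same reduction is used in \cite{CP}.\par
Assume from now on that $\pi$ is nodal with irreducible fibers. Irreducibility is automatic in the Main Theorem, since $A$ is ample and $A.F=1$. Let $N$ be a line bundle with $N.F=4$, and put
\[\mathcal V=\pi_*(\omega+N),\qquad \mathcal W=\pi_*(2\omega+2N).\]
On each fiber, $\omega+N$ has degree $2g+2$. So $\mathcal V$ and $\mathcal W$ are vector bundles whose formation commutes with base change. A line bundle of degree at least $2g+1$ on an integral curve of arithmetic genus $g$ is normally generated \cite{F}. We thus have an exact sequence of vector bundles
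\begin{equation}\label{seq}
0\to\mathcal I\to S^2\mathcal V\to\mathcal W\to0.
\end{equation}
The following estimate is the main point of the proof.
\begin{proposition}\label{slope}
We have $\mu_{\min}(\mathcal I)\geq\frac14N^2-\lambda$.
\end{proposition}
\begin{proof}
Let $\delta$ be the total number of nodes of the fibers of $\pi$. Noether's formula states that $12\lambda=\omega^2+\delta$.\par
Choose a finite cover $\beta:B'\to B$, of degree $e$, such that all square roots of $\omega+N$ on the geometric generic fiber are defined over the function field of $B'$. Let $\pi':S'\to B'$ be the minimal resolution of $S\times_BB'$, with fiber $F'$, and let $\omega',N'$ be the pullbacks of $\omega,N$. Over a point of $B'$ with ramification index $r$, each node gives a singularity of type $A_{r-1}$, which is resolved by a chain of $r-1$ curves of self-intersection $-2$. These numbers $r$ add up to $e\delta$. Since the singularities are rational double points, $\omega'$ is the relative canonical bundle of $\pi'$, and
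\[\deg\pi'_*\omega'=e\lambda,\qquad\pi'_*(\omega'+N')=\beta^*\mathcal V.\]\par
Take a square root on the generic fiber with $h^0=2$, and extend it to a line bundle $L$ on $S'$. Then $\omega'+N'-2L$ is represented by a vertical divisor. Every fiber of $\pi'$ has exactly one component which is not exceptional, and this component has multiplicity one. After subtracting multiples of fibers, we may therefore assume that the vertical divisor is exceptional. After twisting $L$ by an exceptional divisor, we may assume that its coefficients are $0$ or $1$. In this way we obtain
\begin{equation}\label{root}
\omega'+N'=2L+Z+\pi'^*\eta,
\end{equation}
where $\eta$ is a line bundle on $B'$, of degree $y$ say, and $Z$ is reduced and exceptional. Each connected component of $Z$ has self-intersection $-2$, and a chain of $r-1$ curves contains at most $r/2$ of these components. Hence
\[Z^2\geq-e\delta.\]
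Moreover, $Z$ is orthogonal to $\omega'$, $N'$ and $F'$. So \eqref{root} gives
\[4L.(L-\omega')=(N'-Z-yF')^2-\omega'^2=eN^2+Z^2-8y-e\omega^2.\]
Note that $\omega.N$ does not appear.\par
The bundle $\mathcal U=\pi'_*L$ has rank two, and $R^1\pi'_*L$ is a torsion sheaf. By the Riemann--Roch theorem,
\[\deg\mathcal U=e\lambda+\tfrac12L.(L-\omega')+\operatorname{length}R^1\pi'_*L.\]
The line bundle $\Lambda_L=(\det\mathcal U\otimes\eta)^{\otimes2}$ therefore satisfies
\[\deg\Lambda_L\geq2e\lambda+\frac e4\,(N^2-\omega^2-\delta)=e\Big(\frac{N^2}4-\lambda\Big).\]\par
Since $Z$ is effective, \eqref{root} yields a multiplication map $S^2\mathcal U\otimes\eta\to\beta^*\mathcal V$. The formula for $q_L$ then defines a homomorphism $\Lambda_L\to\beta^*\mathcal I$. By Lemma \ref{span}, the sum
\[\bigoplus_L\Lambda_L\to\beta^*\mathcal I\]
over all square roots with $h^0=2$ is generically surjective. If $\mathcal Q$ is a quotient bundle of $\mathcal I$ of rank $k$, the direct sum of some $k$ of the $\Lambda_L$ thus injects into $\beta^*\mathcal Q$. It follows that $e\deg\mathcal Q\geq ke(N^2/4-\lambda)$.
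\end{proof}
Next we estimate the slopes of $\mathcal V$. The following lemma is a form of the semipositivity theorem of Fujita, Kawamata and Viehweg. We include the short argument.
\begin{lemma}\label{semipos}
Let $P$ be a line bundle with $P\equiv H+D+tF$. Here $t$ is rational, $H$ is an ample $\Q$-divisor, and $D$ is an effective $\Q$-divisor with $\lfloor D\rfloor=0$ and without vertical components. Then $\mu_{\min}(\pi_*(\omega+P))\geq t$.
\end{lemma}
\begin{proof}
Otherwise $\mathcal E=\pi_*(\omega+P)$ has a semistable quotient $\mathcal Q$ of slope $\mu<t$. Let $\xi$ be the tautological class and $f$ the fiber class on $\P(\mathcal Q)$. For small rational $\varepsilon>0$, the class $\xi-(\mu-\varepsilon)f$ is ample. A general complete intersection curve of large multiples of it is a smooth cover $\beta:B'\to B$, of degree $e$ say, which is unramified over the critical values of $\pi$. The line bundle $T=\xi|_{B'}$ is a quotient of $\beta^*\mathcal E$, and
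\[\deg T=e\big(\mu+(\operatorname{rank}\mathcal Q-1)\varepsilon\big)<et.\]
(If $\mathcal Q$ has rank one, take $B'=B$.)\par
The surface $S'=S\times_BB'$ is smooth. Denote pullbacks to $S'$ by primes. Since $D$ has no vertical components, $\lfloor D'\rfloor=0$. Also, $P'-T'-D'$ is ample. The Kawamata--Viehweg vanishing theorem, which on a surface needs no normal crossing hypothesis \cite{Sa}, gives $H^1(K_{S'}+P'-T')=0$. By the Leray spectral sequence,
\[H^1(B',K_{B'}\otimes\beta^*\mathcal E\otimes T^{-1})=0.\]
But this group surjects onto $H^1(B',K_{B'})\neq0$, a contradiction.
\end{proof}
\begin{proposition}\label{slopeV}
Let $N=4A$, where $A$ is ample with $A.F=1$ and $A^2\geq2$. Then $\mu_{\min}(\mathcal V)>2$.
\end{proposition}
\begin{proof}
We have $(A-F)^2\geq0$ and $(A-F).A>0$, so $A-F$ is pseudoeffective. Let $A-F=P_0+D_0$ be its Zariski decomposition, with nef part $P_0$. As the fibers are irreducible, $D_0$ has no vertical components.\par
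We claim that $P_0.F>0$. Otherwise $P_0^2=0$ by the Hodge index theorem, and so $D_0^2=(A-F)^2\geq0$. This forces $D_0=0$, which contradicts $(A-F).F=1$.\par
Hence $D_0.F<1$, and we can choose a rational number $t$ with $2<t<4$ and $tD_0.F<2$. Then $\Gamma=\lfloor tD_0\rfloor$ is either zero or a section of $\pi$ with $\Gamma^2<0$. We have
\[4A-\Gamma\equiv\big((4-t)A+tP_0\big)+(tD_0-\Gamma)+tF,\]
so Lemma \ref{semipos} gives $\mu_{\min}(\pi_*(\omega+4A-\Gamma))\geq t$. If $\Gamma=0$, we are done. Otherwise $\omega+4A-\Gamma$ has degree $2g+1$ on the fibers, and there is an exact sequence
\[0\to\pi_*(\omega+4A-\Gamma)\to\mathcal V\to(\omega+4A)|_\Gamma\to0.\]
By adjunction, the line bundle on the right has degree $-\Gamma^2+4A.\Gamma\geq5$. The assertion follows.
\end{proof}
We can now put the pieces together.
\begin{proof}[Proof of the Main Theorem]
Let $N=4A$ and $M=K_S+N$. Then $M$ is very ample by \cite{R}, and Kodaira's vanishing theorem gives $H^i(kM)=0$ for all $i,k\geq1$. We have to show that
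\[\mu_k:H^0(M)\otimes H^0(kM)\to H^0((k+1)M)\]
is surjective for every $k\geq1$.\par
Let $k=1$. The bundle $\mathcal E=\pi_*M=\mathcal V\otimes K_B$ has $\mu_{\min}(\mathcal E)>2b$ by Proposition \ref{slopeV}. According to Proposition \ref{butler}, $H^0(M)\otimes H^0(M)$ surjects onto $H^0(\mathcal E\otimes\mathcal E)$, and hence onto its direct summand $H^0(S^2\mathcal E)$. By Proposition \ref{slope} and our assumption on $A^2$,
\[\mu_{\min}(\mathcal I\otimes K_B^{\otimes2})\geq4A^2-\lambda+4b-4>2b-2.\]
Thus $H^1(\mathcal I\otimes K_B^{\otimes2})=0$. The sequence \eqref{seq} now shows that $H^0(S^2\mathcal E)$ surjects onto $H^0(\mathcal W\otimes K_B^{\otimes2})=H^0(2M)$.\par
Let $k=2$. The fibration is relatively minimal, so $\omega$ is nef by Arakelov's theorem \cite{Ar}. The Hodge index theorem for the nef classes $\omega$, $F$ and $A$ gives $(\omega.F)A^2\leq2(\omega.A)(F.A)$. Hence $\omega.A\geq2g-2$ and $K_S.A\geq2g+2b-4$. The irregularity $q$ of $S$ is at most $g+b$. By the Riemann--Roch theorem,
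\[h^0(M)-h^0(K_S)=1-q+2K_S.A+8A^2\geq3g+3b+9.\]
So Proposition \ref{green} applies.\par
For $k\geq3$ we have $H^1((k-1)M)=H^2((k-2)M)=0$. Thus $\mu_k$ is surjective by Castelnuovo--Mumford regularity.
\end{proof}

\section{Applications}
For many fibrations, the last inequality in the Main Theorem holds automatically.
\begin{corollary}\label{smooth}
Let $\pi:S\to B$ be smooth, and assume that it is isotrivial or that $g\leq7$. If $A$ is ample with $A.F=1$ and $A^2\geq2$, then $K_S+4A$ is normally generated.
\end{corollary}
\begin{proof}
In the isotrivial case, $\lambda=0$. Otherwise $b\geq2$, and $S$ is a minimal surface of general type with
\[K_S^2=12\lambda+8(g-1)(b-1),\qquad c_2(S)=4(g-1)(b-1).\]
The Bogomolov--Miyaoka--Yau inequality $K_S^2\leq3c_2(S)$ gives $\lambda\leq(g-1)(b-1)/3$. This is at most $2b-2$ when $g\leq7$.
\end{proof}
On a product of two curves the canonical class is divisible by two, so that $A^2$ is even. No condition on $A^2$ remains in this case.
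\begin{corollary}\label{product}
Let $C$ and $B$ be smooth projective curves with $g(C)\geq2$, and let $A$ be an ample line bundle on $C\times B$ of degree one on $C\times\{\mathrm{pt}\}$. Then $K_{C\times B}+4A$ is normally generated.
\end{corollary}
The polarizations constructed in \cite{CP} show that these statements apply far from the base point free case. Let $h:C\to E$ be a map of degree $d$ onto an elliptic curve. Let $o\in C$ be a general point, and let $\mathcal P$ be the normalized Poincar\'e bundle on $E\times E$. On $S=C\times E\to E$, the line bundles
\[A_a=\mathrm{pr}_1^*\,o+(da^2+1)F+a\,(h\times\mathrm{id})^*\mathcal P\qquad(a\geq1)\]
are numerically pullbacks of ample $\Q$-divisors on $E\times E$, and hence ample. They satisfy
\[A_a.F=1,\qquad A_a^2=2,\qquad K_S.A_a=(2g-2)(da^2+1).\]
The ratio $K_S.A_a/A_a^2$ is unbounded. Moreover, $kA_a$ has base points for $1\leq k\leq g$, as one sees on the fiber over the origin. Nevertheless, $K_S+4A_a$ is normally generated for all $g$ and $a$.\par
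Finally, the coefficient $4$ in Corollary \ref{product} can be replaced neither by $5$ nor by $3$. For $5$, this is Theorem \ref{cp}. For $3$, take $g=2$ and $N=3A_a$. The sequence \eqref{seq} is still exact, with $\mathcal V$ of rank four and $\mathcal I$ of rank one. The Riemann--Roch theorem gives
\[\deg\mathcal I=5\deg\mathcal V-\deg\mathcal W=\tfrac12(N^2-K_S.N)=6-3da^2.\]
So $H^1(E,\mathcal I)\neq0$ for $a\geq2$. On the other hand, $\mu_{\min}(\mathcal V)>0$ by Lemma \ref{semipos}, and therefore $H^1(E,S^2\mathcal V)=0$. Hence $K_S+3A_a$, which is very ample by \cite{R}, is not normally generated.

\end{document}
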